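\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
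\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\kac}{k^{\mathrm{ac}}}
\newcommand{\ol}{\overline}
\newcommand{\modg}[1]{\ \ \mathrm{mod}_{>}\,#1}

\begin{document}
\title{A short proof of the Imai--Tsushima theorem on\\
affinoids in the Lubin--Tate perfectoid space:\\ tame case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai and Tsushima found affinoids in the Lubin--Tate perfectoid space,
with formal models whose reductions realize the local Langlands and
Jacquet--Langlands correspondences for the simple supercuspidal
representations of $\GL_n$, when $n$ is prime to the residue
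characteristic. We give a short proof of their theorem, which works in
the same way in all residue characteristics. The quadratic Gauss sum
coming from the reduction is identified with a Langlands constant
without evaluating either of them.
\end{abstract}

\section*{Introduction}
Throughout, $K$ is a non-archimedean local field whose residue field $k$
has $q$ elements and characteristic $p$, and $n\geq 2$ is an integer
prime to $p$. We fix a prime $\ell\neq p$ and put
\[
 G=\GL_n(K)\times D^{\times}\times W_K ,
\]
where $D$ is the central division $K$-algebra of invariant $1/n$ and
$W_K$ is the Weil group. By the global work of Boyer \cite{Boy} and
Harris--Taylor \cite{HT}, the cohomology of the Lubin--Tate tower
contains both the local Langlands correspondence (LLC) and the local
Jacquet--Langlands correspondence (LJLC). Explicit varieties accounting
for parts of these correspondences were found by Yoshida \cite{Yo},
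Weinstein \cite{We} and Boyarchenko--Weinstein \cite{BW}.
Imai--Tsushima \cite{IT} did this for the simple supercuspidal
representations, that is, the irreducible supercuspidal representations
of exponential Swan conductor one, and for their character twists, which
are called essentially simple supercuspidal. The aim of this paper is to
simplify the proof of their main result:

\begin{thmn}[Imai--Tsushima]
To each totally ramified extension $L/K$ of degree $n$ one can attach an
affinoid $\cX^L$ of the Lubin--Tate perfectoid space and a formal model
$\fX^L$ of $\cX^L$ with the following properties.
\begin{itemize}
\item The special fiber $\ol{\fX^L}$ is the perfection of the smooth
hypersurface $z^q-z=\sum_{1\leq i\leq j\leq n-1}y_iy_j$ of
$\bA^n_{\kac}$.
\item The action on $\cX^L$ of its stabilizer $H_L\subset G$ extends to
$\fX^L$.
\item Put
$\Pi_L=\cInd_{H_L}^G H_{\mathrm c}^{n-1}(\ol{\fX^L},\Ql)(\frac{n-1}{2})$,
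and let $\Pi$ be the sum of the $\Pi_L$ over the isomorphism classes of
$L$. For an irreducible smooth representation $\pi$ of $\GL_n(K)$, the
representation $\Hom_{\GL_n(K)}(\Pi,\pi)$ of $D^{\times}\times W_K$ is
$\LJ(\pi)\otimes\LL(\pi)$ if $\pi$ is essentially simple supercuspidal,
and is zero otherwise.
\end{itemize}
\end{thmn}
Here $\LJ(\pi)$ and $\LL(\pi)$ correspond to $\pi$ under the LJLC and
the LLC. The three assertions are proved as Theorem \ref{red},
Proposition \ref{stab} and Theorem \ref{real}.

Tokimoto \cite{To} extended the theorem to higher depth, and so gave a
second proof. It rests on the multilinearity of the determinant, a
series of approximation lemmas, and a computation of invariants of
quadratic forms. Onishi \cite{On} has recently treated partially
ramified extensions. He uses Tokimoto's results in the ramified
direction, and identifies the representations through Mieda's theorem
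\cite{Mi} and the global results above.

The affinoid below is the known one. The savings lie in four steps.
\begin{enumerate}
\item We sort the monomials of the determinant by a convex weight, and
only $n+1$ of them matter (Lemma \ref{exp}). This is our only
approximation of the determinant. It gives the reduction, and it also
produces the elements of $H_L$ that move the chosen uniformizer of $L$,
so the classification of CM points is not needed.
\item The cohomology is found by one argument for all $p$. The separate
treatment of $p=2$ in \cite{IT}, by an inseparable cover, a fibration
and independence of $\ell$, disappears.
\item The Frobenius eigenvalue is matched with the Langlands constant by
expanding the $n$-th power of one abelian local constant. In \cite{IT}
the two numbers are evaluated and then compared by quadratic reciprocity
and induction. We need no discriminant, Arf invariant or reciprocity law
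for quadratic residues.
\item We write $\Pi_L$ as a sum of representations induced from
characters of one open subgroup. Frobenius reciprocity then gives the
answer directly, without a count of dimensions.
\end{enumerate}

We use no statement proved in \cite{IT}, \cite{To} or \cite{On}, but we
borrow several ideas. The choice of the CM point and the eigenspace
argument in Theorem \ref{real} follow \cite{IT}. The symmetric form of
the inequalities (\ref{defB}), and the use of the Deligne--Lusztig fixed
point formula in this setting, are found in \cite{To} (see also
\cite[Remark 2.6]{IT}). Groups like our $J^1$ appear in \cite{BW} and
\cite{On}. Twisting by a highly ramified character is a device of
Deligne \cite{De}, and the link between local constants and quadratic
Gauss sums is classical; see \cite{He}, \cite{Sa}. Like \cite{IT} and
\cite{To}, we take as given Weinstein's equation for the Lubin--Tate
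perfectoid space and Bushnell--Henniart's description of the two
correspondences.

Section \ref{secLT} recalls the space, the group action and a CM point.
In Section \ref{secred} we define $\fX^L$ and find its reduction, and in
Section \ref{secgp} we find the stabilizer and its action.
Section \ref{seccoh} computes the cohomology. In Section \ref{secreal}
we deduce the realization, leaving the formula for the Langlands
constant to Subsection \ref{seclam}.

\subsection*{Notation}
For a local field $F$, the symbols $\cO_F$, $\fp_F$ and
$U_F^m=1+\fp_F^m$ have their usual meaning. The Artin map $\Art_F$ takes
uniformizers to geometric Frobenius elements, and serves to identify
characters of $F^{\times}$ and of $W_F$. The inertia group of $K$ is
$I_K$. Let $\bfC$ be the completion of an algebraic closure of $K$, with
residue field $\kac$ and tilt $\bfC^{\flat}$. We use the tilting
equivalence and the map $f\mapsto f^{\sharp}$ of \cite{Sc}. Elements of
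$\kac$ are identified with their Teichm\"uller lifts when they occur as
coefficients. As in \cite{IT}, $f\equiv g\modg{a}$ stands for
$v(f-g)>a$. We put $e_2(x)=\sum_{1\leq i<j\leq n}x_ix_j$. An isomorphism
$\Ql\simeq\mathbb{C}$ is fixed, and $q^{1/2}$ is the positive square
root.

\section{The Lubin--Tate perfectoid space}\label{secLT}
We fix a totally ramified extension $L\subset\bfC$ of $K$ of degree $n$.
Since it is tame, it has a uniformizer $\varphi$ such that
$\varpi=\varphi^n$ lies in $K$. The class of $\varpi$ gives a bijection
from the isomorphism classes of such $L$ to the uniformizers of $K$
modulo $(k^{\times})^nU_K^1$.

\subsection{The determinant equation}
Let $\cG_0$ and $\wedge\cG_0$ be the reductions to $k$ of the formal
$\cO_K$-modules with logarithms $\sum_{i\geq0}\varpi^{-i}X^{q^{ni}}$ and
$\sum_{i\geq0}((-1)^{n-1}\varpi)^{-i}X^{q^i}$. Their heights are $n$ and
$1$. The maximal order $\cO_D=\End(\cG_{0,\kac})$ is generated over
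$\cO_K$ by the maps $X\mapsto bX$ for $b\in\bF_{q^n}$ and by
$X\mapsto X^q$, whose $n$-th power is $\varpi$. We embed $L$ in $D$ and
in $M_n(K)$ by
\[
 \varphi\mapsto (X\mapsto X^q),\qquad
 \varphi\mapsto\begin{pmatrix}0&I_{n-1}\\ \varpi&0\end{pmatrix},
\]
and write $\varphi$ for both images.

Let $\cD$ be the generic fiber of
$\Spf\cO_{\bfC}[[X_1^{1/q^{\infty}},\ldots,X_n^{1/q^{\infty}}]]$. Its
points in a perfectoid affinoid $\bfC$-algebra $(A,A^+)$ are the
$n$-tuples of topologically nilpotent elements of $A^{\flat}$. We
therefore view the $X_i$ as functions on the tilt $\cD^{\flat}$, and
calculate in characteristic $p$. We put
\[
 T_i=X_i^{q^{i-1}}\qquad(1\leq i\leq n)
\]
and read the index of $T_i$ modulo $n$. Let $W$ be the set of
$m=(m_i)\in\bZ^n$ such that $\sum_im_i=0$ and $i\mapsto i+m_i$ permutes
$\bZ/n\bZ$, and let $\sgn m$ be the sign of this permutation. The
determinant is
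\begin{equation}\label{delta}
 \delta=(\wedge\cG_0)\sum_{m\in W}
 [\sgn m]\bigl(T_1^{q^{m_1}}\cdots T_n^{q^{m_n}}\bigr).
\end{equation}
A formal module written in front of a sum indicates that its operations
are used.

\begin{thm}[{\cite[\S2]{We}, \cite[Theorem 2.10.3 and its proof]{BW}}]
\label{Wein}
Let $\cM^{(0)}$ be the deformation space of $\cG_0$ with infinite level
structure, over $\bfC$. It embeds in $\cD$ in such a way that a
deformation with a basis $(U_{i,m})_{m\geq1}$, $1\leq i\leq n$, of its
Tate module has the coordinates
$(X_i^{q^{-j}})^{\sharp}=\lim_mU_{i,m}^{q^{n(m-1)-j}}$. The values of
$\delta$ on $\cM^{(0)}(\bfC)$ form a torsor under $\cO_K^{\times}$,
acting through $\wedge\cG_0$. The fiber of $\cM^{(0)}$ over such a value
$t$ is the perfectoid space defined in $\cD$ by $\delta=t$.
\end{thm}

These fibers are translates of one another by (\ref{comp}) below. Any
one of them is called the Lubin--Tate perfectoid space.

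\subsection{Group action}
For $h=(g,d,\sigma)\in G$, let $n_g$, $n_d$ and $n_{\sigma}$ be the
normalized valuations of $\det g$, $\Nrd d$ and $\Art_K^{-1}(\sigma)$ in
$K$, and put
\[
 \nu(h)=\det(g)^{-1}\Nrd(d)\Art_K^{-1}(\sigma).
\]
The group $G^0=\nu^{-1}(\cO_K^{\times})$ acts from the right on $\cD$
and on $\cM^{(0)}$, and all stabilizers are taken in $G^0$. We recall
the action from \cite[2.11]{BW}, normalized as in \cite[1.2]{IT}. The
pull-back $h^*$ is $\sigma$ on constants, and sends the row vector
$X=(X_i)$ to $\varphi^{-n_{\sigma}}d^{-1}Xg$, computed with the
operations of $\cG_0$. Thus $\sigma(f(Ph))=(h^*f)(P)$ for a function $f$
and a $\bfC$-point $P$. One has
\begin{equation}\label{comp}
 \delta(Ph)=[\nu(h)^{-1}]\bigl(\delta(P)\bigr)
 \qquad\text{for }P\in\cM^{(0)}(\bfC).
\end{equation}
Take the Teichm\"uller expansions
\[
 g=\sum_{j\gg-\infty}\varphi^j\diag(a_{j,1},\ldots,a_{j,n}),\qquad
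 \varphi^{-n_{\sigma}}d^{-1}=\sum_{l\gg-\infty}b_l\varphi^l ,
\]
with $a_{j,i}\in k$ and $b_l\in\bF_{q^n}$. Since
$X\varphi=(X_n^{q^n},X_1,\ldots,X_{n-1})$ and $\cG_0$ is defined over
$k$, the action reads
\begin{equation}\label{act}
 h^*T_i=(\cG_0)\sum_{j,l}a_{j,i}\,b_l^{q^{i-1}}\,T_{i-j}^{q^{j+l}} .
\end{equation}

\subsection{A CM point}
Through $\cO_L\subset\cO_D$, the law $\cG_0$ is a formal $\cO_L$-module
over $k$. Lift it to a formal $\cO_L$-module $\cG$ over $\cO_L$, as we
may by \cite[Proposition 1.4]{Dr}. As $[\varphi](X)$ reduces to $X^q$,
this is a Lubin--Tate module for $\varphi$. Choose
$\xi_m\in\cG(\cO_{\bfC})$ with $\xi_0=0$, $\xi_1\neq0$ and
$[\varphi](\xi_{m+1})=\xi_m$. The sequence
$(\xi_m \bmod\varphi)_{m\geq1}$ is an element $\xi$ of
$\varprojlim_{x\mapsto x^q}\cO_{\bfC}/\varphi=\cO_{\bfC^{\flat}}$. We
put
\[
 \eta=\xi^{q-1},\qquad \eta^{1/2}=\xi^{(q-1)/2}.
\]
The latter makes sense for $p=2$ too, because $\bfC^{\flat}$ is perfect.
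We have $|\eta^{\sharp}|=|\varphi|$. \emph{The valuation $v$ of
$\bfC^{\flat}$ is normalized by $v(\eta)=1$}, so that $v(\xi)=1/(q-1)$.
The main theorem of \cite{LT} gives
\begin{equation}\label{LT}
 \sigma(\xi)=[\varphi^{-n_{\sigma}}\Art_L^{-1}(\sigma)]_{\cG_0}(\xi)
 \qquad\text{for }\sigma\in W_L .
\end{equation}

The elements $U_{i,m}=\xi_{n(m-1)+i}$ form an $\cO_K$-basis of the Tate
module of $\cG$. By Theorem \ref{Wein}, the resulting point
$P_L\in\cM^{(0)}(\bfC)$ is given by
\[
 T_1=\cdots=T_n=\xi .
\]
We put $t=\delta(P_L)$, and work with the fiber $\cM=\{\delta=t\}$. Its
stabilizer is $\ker\nu$, by (\ref{comp}).

\section{The affinoid and its reduction}\label{secred}
\subsection{Construction of the affinoid}
Write $T_i=\xi(1+u_i)$, and define $\cB^{\flat}\subset\cD^{\flat}$ by
\begin{equation}\label{defB}
 |u_i|\leq|\eta^{1/2}|\quad(1\leq i\leq n),\qquad
 |u_1+\cdots+u_n|\leq|\eta| .
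\end{equation}
Define functions $y_1,\ldots,y_n,z$ by
\begin{equation}\label{yz}
 u_i=\eta^{1/2}y_i,\qquad u_1+\cdots+u_n=\eta z^q .
\end{equation}
The passage from $(T_i)$ to $(y_1,\ldots,y_{n-1},z^q)$ is an affine
change of coordinates. Hence $\cB^{\flat}$ is a perfectoid unit
polydisc, whose ring of integral functions is
\[
 R^{\flat}=\cO_{\bfC^{\flat}}\langle y_1^{1/q^{\infty}},\ldots,
 y_{n-1}^{1/q^{\infty}},z^{1/q^{\infty}}\rangle .
\]
We extend $v$ to $R^{\flat}$ as the Gauss valuation. The corresponding
open affinoid $\cB\subset\cD$ is a perfectoid unit polydisc over $\bfC$.
We put
\[
 R=\cO^+(\cB),\qquad \cX^L=\cB\cap\cM .
\]
The rings $R$ and $R^{\flat}$ have the same reduction $\ol R$ over
$\kac$. In $\ol R$ we have $y_1+\cdots+y_n=0$.

\subsection{Expansion of the determinant}
\begin{lem}\label{exp}
We have $v(t)=v(\xi^n)$. If $u_1,\ldots,u_n$ are any elements of
$\cO_{\bfC^{\flat}}$ or of $R^{\flat}$ of positive valuation, then at
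$T_i=\xi(1+u_i)$ we have
\[
 \xi^{-n}(\delta-t)\equiv
 \Bigl(\prod_{i=1}^n(1+u_i)-1\Bigr)-\eta^{1-1/q}\sum_{i=1}^n(N_i-1)
 \modg{1},
\]
where $N_i=(1+u_i^q)(1+u_{i+1}^{1/q})\prod_{j\neq i,i+1}(1+u_j)$.
\end{lem}
\begin{proof}
Put $w(j)=(q^j-1)/(q-1)-j$ for $j\in\bZ$, and $w(m)=\sum_iw(m_i)$ for
$m\in W$. Since $\sum_im_i=0$, the monomial of index $m$ in
(\ref{delta}) equals
\[
 \xi^n\eta^{w(m)}\prod_i(1+u_i^{q^{m_i}}).
\]
From $w(j+1)-w(j)=q^j-1$ we get
\[
 w(0)=w(1)=0,\qquad w(-1)=1-1/q\geq1/2,\qquad
 w(j)\geq1\ \text{ for }|j|\geq2,
\]
and $w(j)\to\infty$ as $|j|\to\infty$. A non-zero $m$ has a negative
entry, so that $w(m)\geq1-1/q$. This proves $v(t)=v(\xi^n)$.

Every formal group law is $X+Y$ modulo $XY$, and $[-1](X)$ is $-X$
modulo $X^2$. So the error made in replacing (\ref{delta}) by the
ordinary signed sum consists of multiples of products of two monomials,
one of which has index $m\neq0$. After division by $\xi^n$, its
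valuation is at least $n/(q-1)+1-1/q>1$. The same applies to $t$, the
value at $u=0$. Therefore
\[
 \xi^{-n}(\delta-t)\equiv\sum_{m\in W}\sgn(m)\,\eta^{w(m)}
 \Bigl(\prod_i(1+u_i^{q^{m_i}})-1\Bigr)\modg{1}.
\]
Each bracket has positive valuation, so we may discard the terms with
$w(m)\geq1$. If $m\neq0$ and $w(m)<1$, then one entry of $m$ is $-1$,
one is $1$, and the others are $0$. The permutation is then a
transposition, which means that $(m_i,m_{i+1})=(1,-1)$ for some
$i\in\bZ/n\bZ$. These $n$ indices and $m=0$ give the stated terms.
\end{proof}

\subsection{The formal model}
Let $V\subset\bA^n_k$ be the hyperplane $y_1+\cdots+y_n=0$, and let $Q$
be the restriction of $-e_2$ to $V$. Eliminating $y_n$, we find
\[
 Q(y)=\sum_{1\leq i\leq j\leq n-1}y_iy_j .
\]
Let $Y\subset V\times\bA^1$ be defined by $z^q-z=Q(y)$. It is finite
\'etale over $V$, hence smooth and affine.

\begin{thm}\label{red}
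Let $S$ be the image of $R$ in $\cO(\cX^L)$. Then $\cX^L$ is an
affinoid, $\fX^L=\Spf S$ is a flat formal model of it, and $\ol{\fX^L}$
is the perfection of $Y_{\kac}$.
\end{thm}
\begin{proof}
We apply Lemma \ref{exp} to the functions (\ref{yz}). As
$v(u_i)\geq1/2$, we have
\begin{align*}
 \prod_i(1+u_i)-1&\equiv\eta z^q+\eta e_2(y)\modg{1},\\
 N_i-1&\equiv u_{i+1}^{1/q}+\sum_{j\neq i,i+1}u_j\modg{1/2}.
\end{align*}
Summed over $i$, the last expression is $\eta^{1/q}z+(n-2)\eta z^q$.
Since $1-1/q\geq1/2$, the function $E=\xi^{-n}\eta^{-1}(\delta-t)$ lies
in $R^{\flat}$, and its reduction is
\[
 \ol E=z^q-z-Q(y).
\]

Let $I\subset R$ be the increasing union of the principal ideals
generated by the $(E^{1/q^j})^{\sharp}$, and let $S'$ be the
$\varpi$-adic completion of $R/I$. These generators have Gauss norm one
and the Gauss norm is multiplicative, so $R/I$ and $S'$ are flat over
$\cO_{\bfC}$. Moreover
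\[
 S'/\eta^{\sharp}=R^{\flat}/(\eta,E^{1/q^{\infty}}),
\]
and $R^{\flat}/(E^{1/q^{\infty}})$ is perfect. Hence $S'[1/\varpi]$ is
perfectoid by \cite[\S5]{Sc}, and the reduction of $S'$ is
$\ol R/(\ol E^{1/q^{\infty}})$. The points of the generic fiber of
$\Spf S'$ in a perfectoid affinoid algebra are the points of $\cB$ at
which $E=0$. So this generic fiber is $\cX^L$. Finally $R\to S'$ is
surjective and $S'\to S'[1/\varpi]$ is injective, whence $S=S'$.
\end{proof}

By the definition of $S$, an element of $\ker\nu$ that stabilizes $\cB$
acts on $\fX^L$. Its action on $\ol{\fX^L}$ is induced by its action on
$\ol R$.

\section{Group action on the reduction}\label{secgp}
\subsection{Action of an open subgroup}
Let $\fI\subset M_n(\cO_K)$ be the order of matrices that are upper
triangular modulo $\fp_K$. We put $U_{\fI}^1=1+\varphi\fI$,
$U_D^1=1+\varphi\cO_D$ and $\Gamma=k^{\times}\varphi^{\bZ}$. Then
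\[
 L^{\times}U_{\fI}^1=\Gamma\ltimes U_{\fI}^1,\qquad
 L^{\times}U_D^1=\Gamma\ltimes U_D^1,\qquad
 L^{\times}=\Gamma\times U_L^1 .
\]
For $x$ in any of these three groups, write $x=\gamma(x)x_1$ accordingly,
and put
\[
 r(x)=\tr\bigl(\varphi^{-1}(x_1-1)\bigr)\bmod\fp_K\ \in k ,
\]
where $\tr$ is the matrix trace, the reduced trace or $\Tr_{L/K}$. Both
$\gamma$ and $r$ are homomorphisms. We define them on $W_L$ by
composition with $\Art_L^{-1}$. If $\sigma\in W_L$ and
$\gamma(\sigma)=\zeta\varphi^{n_{\sigma}}$, we put
$\varepsilon(\sigma)=1$ or $-1$ according as $\zeta$ is a square in $k$
or not.

Consider the open subgroup
\[
 J=\{(g,d,\sigma)\in L^{\times}U_{\fI}^1\times L^{\times}U_D^1\times W_L
 \mid\gamma(g)=\gamma(d)\gamma(\sigma)\}
\]
of $G$, and put $r(h)=r(g)-r(d)-r(\sigma)$ for $h=(g,d,\sigma)\in J$.
Let $Z\subset J$ be the group of scalar matrices with entry in $U_K^1$;
note that $r(Z)=0$. We have $\nu(J)\subset U_K^1$, and
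$\nu\colon Z\to U_K^1$ is an isomorphism because $p\nmid n$. Thus
\[
 J=J^1\times Z,\qquad\text{where }J^1=J\cap\ker\nu .
\]
Both $J$ and $J^1$ project onto
$\ol J=L^{\times}U_D^1\times W_L$.

\begin{prop}\label{Jact}
Every $h=(g,d,\sigma)\in J$ stabilizes $\cB$. It acts on $\ol R$ by
$\sigma$ on $\kac$ and by
\[
 z\mapsto z+r(h),\qquad y_i\mapsto\varepsilon(\sigma)y_{i-n_g}.
\]
\end{prop}
\begin{proof}
The formulas define an action of $J$. So it suffices to check, for the
three subgroups below, which generate $J$, that $h^*y_i$ and $h^*z$ lie
in $R^{\flat}$ and have the stated reductions. We use (\ref{act}) and
(\ref{yz}).

If $h=(x,x,1)$ with $x\in\Gamma$, then $h^*T_i=T_{i-n_g}$, and the claim
is clear.

If $h\in U_{\fI}^1\times U_D^1$, then
$h^*T_i\equiv T_i+a_{1,i}T_{i-1}^q+b_1^{q^{i-1}}T_i^q\modg{v(\xi^q)}$,
that is,
\[
 h^*u_i\equiv u_i+(a_{1,i}+b_1^{q^{i-1}})\eta\modg{1}.
\]
The claim follows, since $\sum_ia_{1,i}=r(g)$ and
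$\sum_ib_1^{q^{i-1}}=r(d^{-1})$.

Finally let $h=(1,\gamma(\sigma)^{-1},\sigma)$, and write
$\varphi^{-n_{\sigma}}\Art_L^{-1}(\sigma)=\zeta(1+c\varphi+\cdots)$ with
$\zeta\in k^{\times}$ and $c\in k$. Then $h^*T_i=\zeta T_i$, while
$\sigma(\xi)/\xi\equiv\zeta(1+c\eta)\modg{1}$ by (\ref{LT}). Hence
\[
 h^*u_i\equiv u_i-c\eta\modg{1}.
\]
Now $nc=r(\sigma)$, and $\sigma(\eta^{1/2})/\eta^{1/2}$ reduces to
$\zeta^{(q-1)/2}=\varepsilon(\sigma)$. This gives the claim.
\end{proof}

\subsection{The stabilizer}
Let $H_L$ be the stabilizer of $\cX^L$. We have
$J^1\subset H_L\subset\ker\nu$. Define a character
$\theta\colon I_K\to(\kac)^{\times}$ by letting $\theta(\sigma)$ be the
residue of $\sigma(\xi)/\xi$. As $\eta^{\sharp}/\varphi$ is a unit,
$\theta(\sigma)^{q-1}$ is the $n$-th root of unity
$\sigma(\varphi)/\varphi$, and every $n$-th root of unity occurs in this
way. If it is $1$, then $\sigma\in W_L$, and
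$\theta(\sigma)=\gamma(\sigma)$ by (\ref{LT}).

\begin{lem}\label{extra}
For each $\zeta\in\mu_n(k)$ there is an element
$h_{\zeta}=(g,d,\sigma)\in H_L$ with $d\in\cO_D^{\times}$,
$\sigma\in I_K$ and $\theta(\sigma)^{q-1}=\zeta$, which stabilizes $\cB$
and acts on $\ol R$ by $y_i\mapsto\alpha y_i$,
$z\mapsto\zeta^{-1}z+\beta$ for some $\alpha,\beta\in\kac$.
\end{lem}
\begin{proof}
Choose $\sigma\in I_K$ such that $b=\theta(\sigma)$ satisfies
$b^{q-1}=\zeta$. Then $b^{q^i}=\zeta^ib$, and so $b\in\bF_{q^n}$. For
\[
 h=\bigl(\diag(1,\zeta^{-1},\ldots,\zeta^{1-n}),\,b^{-1},\,\sigma\bigr)
\]
the formula (\ref{act}) gives $h^*T_i=bT_i$, that is,
\begin{equation}\label{kappa}
 h^*u_i=\kappa u_i+(\kappa-1),\qquad\kappa=b\xi/\sigma(\xi).
\end{equation}
At the point $P_Lh$, all the $u_i$ are equal to
$u=\sigma^{-1}(\kappa-1)$, and $v(u)>0$. We apply Lemma \ref{exp} at
this point. It shows first that $\delta(P_Lh)=[\nu(h)^{-1}](t)$ has the
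same leading term as $t$, so that $\nu(h)\in U_K^1$. Consequently
$\delta(P_Lh)-t$ is divisible by $t^q$, and the left side of the
congruence in the lemma has valuation at least $n>1$. On the right side,
$(1+u)^n-1$ has valuation $v(u)$, and the rest has valuation at least
$1-1/q+v(u)/q$. This is impossible if $v(u)<1$.

Thus $v(\kappa-1)\geq1$. By (\ref{kappa}), the element $h$ stabilizes
$\cB$. It acts on $\ol R$ as stated, because $\sigma(\eta)/\eta$ reduces
to $\zeta$. Since $Z$ acts trivially on $\ol R$, we may take for
$h_{\zeta}$ the element of $hZ$ that lies in $\ker\nu$.
\end{proof}

\begin{prop}\label{stab}
We have $H_L=\coprod_{\zeta\in\mu_n(k)}h_{\zeta}J^1$. In particular,
$H_L$ stabilizes $\cB$, and acts on $\fX^L$ and on $\ol{\fX^L}$.
\end{prop}
\begin{proof}
The cosets are distinct, since their components in $W_K$ send $\varphi$
to the distinct elements $\zeta\varphi$. Let $h=(g,d,\sigma)\in H_L$.
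After right multiplication by $J^1$, we may assume that
$d\in\cO_D^{\times}$ and $\sigma\in I_K$. Because $P_Lh\in\cB$, the
element
\[
 \sigma\bigl(T_i(P_Lh)\bigr)
 =(\cG_0)\sum_{j,\;l\geq0}a_{j,i}\,b_l^{q^{i-1}}\xi^{q^{j+l}}
\]
has the leading term $\theta(\sigma)\xi$. As $b_0\neq0$, this means that
$a_{j,i}=0$ for $j<0$ and that
\begin{equation}\label{lead}
 a_{0,i}\,b_0^{q^{i-1}}=\theta(\sigma)\qquad(1\leq i\leq n).
\end{equation}
Hence $\zeta=\theta(\sigma)^{q-1}=b_0^{q-1}=a_{0,1}/a_{0,2}$ belongs to
$\mu_n(k)$. Replacing $h$ by $h_{\zeta}^{-1}h$, we may assume that
$\zeta=1$. Then $\sigma\in W_L$ and $b_0\in k^{\times}$, and
(\ref{lead}) says that every $a_{0,i}$ equals $\gamma(d)\gamma(\sigma)$.
So $h\in J\cap\ker\nu=J^1$.
\end{proof}

\section{Cohomology of the Artin--Schreier variety}\label{seccoh}
Perfection does not change \'etale cohomology, so we work with
$Y_{\kac}$. For $b\in k$, let $\tau_b$ be the translation $z\mapsto z+b$.
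For a character $\psi$ of $k$, let
$\cH_{\psi}^i\subset H_{\mathrm c}^i(Y_{\kac},\Ql)$ be the subspace where
each $\tau_b^*$ acts as $\psi(b)$. It is the cohomology with compact
support of $V_{\kac}$ with coefficients in the Artin--Schreier sheaf
$\cL_{\psi}(Q)$. In particular $\cH_1^{n-1}=0$. We put
\[
 \cH_{\psi}=\cH_{\psi}^{n-1},\qquad
 \fg_{\psi}=q^{-(n-1)/2}\sum_{y\in V(k)}\psi(Q(y)).
\]

We shall use the fixed point formula \cite[Theorem 3.2]{DL}. It states
that if $s$ and $\tau$ are commuting automorphisms of a quasi-projective
variety $X$ over $\kac$, the first of order prime to $p$ and the second
of $p$-power order, then the alternating trace of $s\tau$ on
$H_{\mathrm c}^*(X)$ equals that of $\tau$ on $H_{\mathrm c}^*(X^s)$.

\begin{prop}\label{coh}
Let $\psi\neq1$.
\begin{enumerate}
\item The space $\cH_{\psi}$ is a line, and $\cH_{\psi}^i=0$ for
$i\neq n-1$.
\item The geometric Frobenius of $k$ acts on $\cH_{\psi}$ as
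$(-1)^{n-1}q^{(n-1)/2}\fg_{\psi}$.
\item The shift $y_i\mapsto y_{i-1}$ acts on $\cH_{\psi}$ as
$(-1)^{n-1}$. So does $y\mapsto-y$, if $p\neq2$.
\end{enumerate}
\end{prop}
\begin{proof}
For $x,y\in V$ we have
\[
 Q(x+y)-Q(y)=Q(x)+\sum_ix_iy_i ,
\]
and the pairing $\sum_ix_iy_i$ on $V$ is non-degenerate because
$p\nmid n$. The forms $Q$ and $-Q$ are isomorphic over $\kac$. So, by
the K\"unneth formula, $\cH_{\psi}^*\otimes\cH_{\psi}^*$ is the
cohomology with compact support of $\cL_{\psi}(Q(x)+\sum_ix_iy_i)$ on
$(V\times V)_{\kac}$. Project to $x$. On a fiber over $x\neq0$ the
function is affine and non-constant, and the cohomology vanishes. The
fiber over $0$ contributes a line in degree $2(n-1)$. This proves the
claim 1.

It follows that a finite endomorphism $f$ of $Y_{\kac}$ commuting with
the translations acts on $\cH_{\psi}$ as
\[
 (-1)^{n-1}q^{-1}\sum_{b\in k}\psi(b)
 \Tr\bigl((\tau_{-b}f)^*,H_{\mathrm c}^*(Y_{\kac},\Ql)\bigr),
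\]
with alternating traces. If $f$ is the Frobenius endomorphism, then
$\tau_{-b}f$ is the Frobenius endomorphism of a twist of $Y$. Its trace
is its number of fixed points, which is
$q\cdot\#\{y\in V(k)\mid Q(y)=b\}$. This gives the claim 2. If $f$ is
one of the automorphisms in the claim 3, then its order is prime to $p$,
and its fixed locus is $\{y=0,\ z\in k\}$. By the fixed point formula,
the trace is $q$ for $b=0$, and $0$ for $b\neq0$. This gives the
claim 3.
\end{proof}

\section{Realization of the correspondences}\label{secreal}
\subsection{Explicit descriptions}
Let $\psi$ be a non-trivial character of $k$. Inflate it to $\cO_K$,
extend it to a character $\psi_K$ of $K$, and put
$\psi_L=\psi_K\circ\Tr_{L/K}$. We write $\epsilon(\,\cdot\,,\psi_K)$ for
the local constant at $s=1/2$, normalized as in \cite{BHGL2}. The
Langlands constant $\lambda_{L/K}(\psi_K)$ is characterized by
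\begin{equation}\label{lamdef}
 \epsilon(\Ind_{W_L}^{W_K}\omega,\psi_K)
 =\lambda_{L/K}(\psi_K)\,\epsilon(\omega,\psi_L)
\end{equation}
for all characters $\omega$ of $L^{\times}$ (see
\cite[29.4 and 30.4]{BHGL2}). Put $\varkappa=\det\Ind_{W_L}^{W_K}1$.
Define a character $\mu_{\psi}$ of $L^{\times}/U_L^1$ and a character
$\mu_D$ of $D^{\times}$ by
\[
 \mu_{\psi}|_{k^{\times}}=\varkappa|_{k^{\times}},\qquad
 \mu_{\psi}(\varphi)=\lambda_{L/K}(\psi_K),\qquad
 \mu_D(d)=(-1)^{(n-1)n_d}.
\]
The character $\varkappa$ is the sign of the action of $W_K$ on the
$n$-th roots of $\varpi$, and the image of $I_K$ in this action is
generated by an $n$-cycle. So $\varkappa|_{k^{\times}}$ is trivial for
odd $n$, and has order two for even $n$. In other words,
\begin{equation}\label{mu}
 \mu_{\psi}(\sigma)=\varepsilon(\sigma)^{n-1}
 \lambda_{L/K}(\psi_K)^{n_{\sigma}}\qquad\text{for }\sigma\in W_L .
\end{equation}

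For a character $\chi$ of $\Gamma$, the formula
\[
 \Lambda_{\psi,\chi}(x)=\chi(\gamma(x))\,\psi(r(x))
\]
defines a character of each of $L^{\times}U_{\fI}^1$, $L^{\times}U_D^1$
and $W_L$. We put
\[
 \pi_{\psi,\chi}=\cInd_{L^{\times}U_{\fI}^1}^{\GL_n(K)}\Lambda_{\psi,\chi},
\]
and write $\cA(\varpi,\psi)$ for the set of the classes of these
representations as $\chi$ varies.

\begin{thm}[Bushnell--Henniart]\label{BH}
Fix $\psi\neq1$.
\begin{enumerate}
\item The $\pi_{\psi,\chi}$ are irreducible and pairwise non-isomorphic.
The set $\cA(\varpi,\psi)$ depends on $\varpi$ only modulo $U_K^1$, and
the $q-1$ sets obtained by varying $\varpi$ partition the simple
supercuspidal representations.
\item We have
\[
 \LJ(\pi_{\psi,\chi})=\Ind_{L^{\times}U_D^1}^{D^{\times}}
 (\mu_D\Lambda_{\psi,\chi}),\qquad
 \LL(\pi_{\psi,\chi})=\Ind_{W_L}^{W_K}(\mu_{\psi}^{-1}\Lambda_{\psi,\chi}).
\]
\end{enumerate}
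\end{thm}

The first part is \cite[2.1 and 2.2]{BHepi}. The second is a special
case of \cite[Theorem 5.3]{BHJL} and \cite[Theorem 2.1]{BHII}. For
treatments of the simple supercuspidal case in any characteristic, see
\cite{ITJL} and \cite[3.1]{BHepi}.

For $a\in k^{\times}$, the matrix $a\varphi$ is conjugate, under a
diagonal matrix of units, to the matrix $\varphi$ attached to
$a^n\varpi$. Hence $\cA(\varpi,\psi(a^{-1}\,\cdot\,))=\cA(a^n\varpi,\psi)$.
Let $\Psi$ be a set of representatives for the free action of $\mu_n(k)$
on the non-trivial characters of $k$. Then the union
\[
 \cA_L=\coprod_{\psi\in\Psi}\cA(\varpi,\psi)
\]
is disjoint. As $L$ runs through its isomorphism classes, the sets
$\cA_L$ partition the simple supercuspidal representations. The group
$Z$ acts trivially on the members of $\cA_L$. Also, $\cA_L$ is stable
under twisting by tame characters, since such a twist only changes
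$\chi$.

\subsection{Realization}
The geometry meets Theorem \ref{BH} through the following identity,
whose proof is postponed to Subsection \ref{seclam}.

\begin{prop}\label{lam}
We have $\lambda_{L/K}(\psi_K)=\fg_{\psi}$.
\end{prop}

The twist $(\frac{n-1}{2})$ in the definition of $\Pi_L$ is the twist by
$\sigma\mapsto q^{-n_{\sigma}(n-1)/2}$. Define a character of $J$,
trivial on $Z$, by
\[
 \Theta_{\psi}(h)=\psi(r(h))\,\mu_D(d)\,\mu_{\psi}(\sigma)
 \qquad\text{for }h=(g,d,\sigma).
\]

\begin{lem}\label{ind}
We have
$H_{\mathrm c}^{n-1}(\ol{\fX^L},\Ql)(\frac{n-1}{2})\simeq
\bigoplus_{\psi\in\Psi}\Ind_{J^1}^{H_L}\Theta_{\psi}$.
\end{lem}
\begin{proof}
By Propositions \ref{Jact} and \ref{coh}, an element $h\in J^1$ acts on
the line $\cH_{\psi}(\frac{n-1}{2})$ as
\[
 \psi(r(h))\,(-1)^{(n-1)n_g}\,\varepsilon(\sigma)^{n-1}
 \bigl((-1)^{n-1}\fg_{\psi}\bigr)^{n_{\sigma}} .
\]
This is $\Theta_{\psi}(h)$, by $n_g=n_d+n_{\sigma}$, (\ref{mu}) and
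Proposition \ref{lam}. By Lemma \ref{extra}, the element $h_{\zeta}$
carries $\cH_{\psi}$ to $\cH_{\psi(\zeta^{-1}\,\cdot\,)}$. So the
cohomology is the direct sum of the lines $h_{\zeta}\cH_{\psi}$ for
$\zeta\in\mu_n(k)$ and $\psi\in\Psi$, and we conclude by
Proposition \ref{stab}.
\end{proof}

\begin{thm}\label{real}
For an irreducible smooth representation $\pi$ of $\GL_n(K)$, there is
an isomorphism of $D^{\times}\times W_K$-representations
\[
 \Hom_{\GL_n(K)}(\Pi_L,\pi)\simeq
 \begin{cases}
 \LJ(\pi)\otimes\LL(\pi)&\text{if a character twist of $\pi$ is in $\cA_L$,}\\
 0&\text{otherwise.}
 \end{cases}
\]
The first case occurs for exactly one isomorphism class of $L$ if $\pi$
is essentially simple supercuspidal, and for none otherwise.
\end{thm}
\begin{proof}
Since $\nu$ identifies $J/J^1$ with $U_K^1$, Lemma \ref{ind} and
induction in stages give
\[
 \Pi_L\simeq\bigoplus_{\psi\in\Psi}\bigoplus_{\omega}
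 (\cInd_J^G\Theta_{\psi})\otimes(\omega\circ\nu)^{-1},
\]
where $\omega$ runs through the characters of $K^{\times}$ modulo the
tame ones. In particular, twisting by any $\omega\circ\nu$ preserves
$\Pi_L$. As $\LL$ and $\LJ$ commute with character twists, we are free
to twist $\pi$. Because $p\nmid n$, we may thus assume that $Z$ acts
trivially on $\pi$. A twist that takes $\pi$ into $\cA_L$ is then tame,
so one exists only if $\pi\in\cA_L$. This proves the last assertion.
Moreover, $Z$ acts on the summand of index $\omega$ by $\omega^n$, so
only the summands with $\omega=1$ have non-zero maps to $\pi$.

The group $J$ meets $\GL_n(K)$ in $U_{\fI}^1$, and its image $\ol J$ has
finite index in $D^{\times}\times W_K$. Inducing in stages through
$\GL_n(K)\times\ol J$, we obtain from Frobenius reciprocity
\begin{equation}\label{frob}
 \Hom_{\GL_n(K)}(\cInd_J^G\Theta_{\psi},\pi)\simeq
 \Ind_{\ol J}^{D^{\times}\times W_K}\pi^{\psi}.
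\end{equation}
Here $\pi^{\psi}$ is the subspace of $\pi$ on which $U_{\fI}^1$ acts by
$\psi\circ r$, and $(d,\sigma)\in\ol J$ acts on it as
$\Theta_{\psi}(h)^{-1}\pi(g)$ for any lift $h=(g,d,\sigma)\in J$.

The abelian group $\Gamma$ acts on $\pi^{\psi}$ through $\pi$, and its
finite index subgroup $\Gamma\cap K^{\times}$ acts by scalars. So
$\pi^{\psi}$ is the sum of its $\Gamma$-eigenspaces, and the
$\chi$-eigenspace is $\Hom_{\GL_n(K)}(\pi_{\psi,\chi},\pi)$. By
Theorem \ref{BH}.1, we have $\pi^{\psi}=0$ unless
$\pi\in\cA(\varpi,\psi)$. If $\pi=\pi_{\psi,\chi}$, then $\pi^{\psi}$ is
a line. Since $\gamma(g)=\gamma(d)\gamma(\sigma)$, the element
$(d,\sigma)$ acts on this line as
\[
 \Theta_{\psi}(h)^{-1}\Lambda_{\psi,\chi}(g)
 =(\mu_D\Lambda_{\psi,\chi})(d)\cdot
 (\mu_{\psi}^{-1}\Lambda_{\psi,\chi})(\sigma).
\]
By Theorem \ref{BH}.2, the right side of (\ref{frob}) is then
$\LJ(\pi)\otimes\LL(\pi)$. Summing over $\psi\in\Psi$ completes the
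proof.
\end{proof}

\subsection{Proof of Proposition \ref{lam}}\label{seclam}
We recall two standard formulas. Let $F$ be a local field with residue
field $k$, and let $\psi_F$ be a character of $F$ that is trivial on
$\fp_F$ but not on $\cO_F$. Both $\psi_K$ and $\psi_L$ are of this kind.
Let $m\geq1$, let $c\in F$ have normalized valuation $-2m$, and let
$\omega$ be a character of $F^{\times}$ such that
\begin{equation}\label{om}
 \omega(1+x)=\psi_F(cx)\qquad\text{for }x\in\fp_F^{m+1}.
\end{equation}
Then the Lamprecht--Tate formula \cite[23.5 and 23.6]{BHGL2} reads
\begin{equation}\label{Lamp}
 \epsilon(\omega,\psi_F)=q^{-1/2}\sum_{u\in U_F^m/U_F^{m+1}}
 \omega(cu)^{-1}\psi_F(cu).
\end{equation}
If $\rho$ is a fixed semisimple smooth representation of $W_F$ of finite
dimension and $m$ is large enough, then Deligne's formula
(\cite[Lemme 4.16]{De}, \cite[29.4]{BHGL2}) reads
\begin{equation}\label{Del}
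 \epsilon(\rho\otimes\omega,\psi_F)
 =\det\rho(c)^{-1}\,\epsilon(\omega,\psi_F)^{\dim\rho}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{lam}]
Take $F=K$, a large $m$, and $c=\varpi^{-2m}$. The right side of
(\ref{om}) defines a character of $U_K^{m+1}$. Extend it to a character
$\omega$ of $K^{\times}$, and put $\omega_L=\omega\circ\Nr_{L/K}$. We
apply (\ref{Del}) to $\rho=\Ind_{W_L}^{W_K}1$. As $c$ is a square, we
have $\varkappa(c)=1$, and (\ref{lamdef}) gives
\begin{equation}\label{ratio}
 \lambda_{L/K}(\psi_K)\,\epsilon(\omega_L,\psi_L)=\epsilon(\omega,\psi_K)^n .
\end{equation}

For $x\in\fp_L^{nm+1}$, we have $\Tr_{L/K}(x)\in\fp_K^{m+1}$ and
$\Nr_{L/K}(1+x)\equiv1+\Tr_{L/K}(x)$ modulo $\fp_K^{2m+1}$. So
$\omega_L$ satisfies (\ref{om}) with the same $c$ and with $nm$ in place
of $m$. The elements $1+\varpi^mx$, for $x\in\cO_K$ modulo $\fp_K$,
represent both $U_K^m/U_K^{m+1}$ and $U_L^{nm}/U_L^{nm+1}$. Put
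\[
 f(x)=\omega\bigl(c(1+\varpi^mx)\bigr)^{-1}\psi_K\bigl(c(1+\varpi^mx)\bigr),
\]
which depends only on the class of $x$ in $k$. On $K$, the norm from $L$
is the $n$-th power and the trace is multiplication by $n$. Hence
(\ref{Lamp}) becomes
\[
 \epsilon(\omega,\psi_K)=q^{-1/2}\sum_{x\in k}f(x),\qquad
 \epsilon(\omega_L,\psi_L)=q^{-1/2}\sum_{a\in k}f(a)^n .
\]

Modulo $\fp_K^{2m+1}$ we have
$\prod_i(1+\varpi^mx_i)\equiv(1+\varpi^m\sum_ix_i)(1+\varpi^{2m}e_2(x))$.
Therefore
\[
 f(x_1)\cdots f(x_n)=f(0)^{n-1}f(x_1+\cdots+x_n)\,\psi(-e_2(x))
 \qquad\text{for }x\in k^n .
\]
Since $p\nmid n$, we can write uniquely $x=(a,\ldots,a)+y$ with
$a\in k$ and $y\in V(k)$. Adding $y$ does not change the sum of the
coordinates, and it increases $-e_2$ by $Q(y)$. So the last formula
gives $f(x_1)\cdots f(x_n)=f(a)^n\psi(Q(y))$. Summing over $x$, we get
\[
 \epsilon(\omega,\psi_K)^n
 =q^{-n/2}\sum_{a\in k}f(a)^n\sum_{y\in V(k)}\psi(Q(y))
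 =\epsilon(\omega_L,\psi_L)\,\fg_{\psi}.
\]
Local constants are non-zero, so comparison with (\ref{ratio}) proves
the proposition.
\end{proof}

\end{document}
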